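\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ze}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Upper cluster algebras under quantization]{On the equality of cluster algebras and upper cluster algebras under quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a cluster algebra that equals its upper cluster algebra over every field of characteristic zero, while its quantization is strictly smaller than the quantum upper cluster algebra. This gives a negative answer to a question of Geiss, Leclerc and Schr\"oer. Over the field of rational functions in $q^{1/2}$, we show that the opposite implication fails.
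\end{abstract}

\maketitle

\section{Introduction}
A cluster algebra $\cala$ is generated by cluster variables, which are produced from an initial seed by mutation \cite{FZ}. It lies in the upper cluster algebra $\calu$, whose elements are the functions that are Laurent polynomials in every cluster \cite{BFZ}. In applications it is usually $\calu$ that can be identified with a coordinate ring, so it is important to know when $\cala=\calu$. If the extended exchange matrix has full rank, the two algebras have quantum analogues $\cala_q\subset\calu_q$, introduced in \cite{BZ}.

\subsection{Quantization}
Let $K$ be a field of characteristic zero. Geiss, Leclerc and Schr\"oer consider $\cala$ and $\calu$ over $K$, and $\cala_q$ and $\calu_q$ over $K[q^{\pm1/2}]$. In \cite[Section 5]{GLS} they ask:

\smallskip
\centerline{\emph{Is it true that $\cala=\calu$ if and only if $\cala_q=\calu_q$?}}
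\smallskip

\noindent The closest earlier results point towards a positive answer.
\begin{itemize}
\item[-] With invertible frozen variables, both equalities hold for acyclic seeds \cite{BFZ,BZ}, and for unpunctured surfaces with at least two marked points \cite{Mu}.
\item[-] If $\cala=\calu$ and $\cala$ has a grading with finite dimensional components, then $\cala_q$ and $\calu_q$ become equal over $K(q^{1/2})$ \cite{GLS}.
\item[-] If $\cala_q=\calu_q$, then $\cala_q$ specializes to $\cala$ at $q^{1/2}=1$ \cite{GLS}.
\end{itemize}
Quantum cluster algebras are also often defined over a field such as $K(q^{1/2})$, as in \cite{GY}. We show that the answer is negative for both choices of ground ring.

\begin{thm}\label{thm intro}
The following statements hold whether or not the frozen variables are inverted.
\begin{enumerate}
\item[(a)] There is a quantum seed of rank $5$ such that $\cala=\calu$ over $K$, but $\cala_q\ne\calu_q$ over $K[q^{\pm1/2}]$.
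\item[(b)] There is a quantum seed of rank $4$ such that $\cala_q=\calu_q$ over $K(q^{1/2})$, but $\cala\neq\calu$ over $K$.
\end{enumerate}
\end{thm}

As in \cite{GLS}, exchange matrices are allowed to be skew-symmetrizable, and ours are not skew-symmetric. We do not decide whether $\cala_q=\calu_q$ over $K[q^{\pm1/2}]$ implies $\cala=\calu$.

\subsection{Loops}
Our method comes from Canakci, Lee and Schiffler \cite{CLS}, who proved $\cala=\calu$ for unpunctured surfaces with one marked point. There $\calu$ is generated by cluster variables and essential loops, and each loop is recovered from identities for products of two cluster variables. Our seeds do not come from surfaces, but they contain the Kronecker quiver of the annulus. The loop $L$ of this annulus is the only generator of $\calu$ that is needed besides the cluster variables. Products of two cluster variables yield the bracelets $L^2-2$ and $L^3-3L$, together with an explicit ideal of polynomials in $L$. In rank $5$ these suffice to recover $L$, but only after dividing by $2$. In the quantum algebra the corresponding obstruction appears at $q^2=-1$.

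We also use some other known ideas. Realizing the quantum Kronecker cluster algebra by $q$-difference operators is standard for $Q$-systems \cite{DFK}. Our divisibility conditions are modelled on the abelianization of Coulomb branches \cite{BFN,SS}. Exchange matrices of the shape used here appear in \cite{KG}. The use of a grading to exclude an element from $\cala$ goes back to \cite{BFZ}.

\subsection{Ground rings}
It is shown in \cite{BMS} that the equality $\cala=\calu$ can depend on whether frozen variables are inverted. Reduction modulo $2$ is used in \cite{MW} to prove $\cala\ne\calu$ over $\ZZ$ for closed surfaces of positive genus. For the group $G_2$, the results of \cite{OQY} are obtained after inverting $2$, respectively $q^2+1$. Our rank $5$ example shows that such inversions can be necessary. In particular, it satisfies $\cala=\calu$ over $\mathbb{Q}$ but not over $\ZZ$.

\section{Main Result}
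We write $t=q^{1/2}$. The ground ring $k$ is either $\ZZ$ or $K$, with $t=1$, or else $K[t^{\pm1}]$ or $K(t)$, with $t$ an indeterminate.

Let $w=(w_1,\dots,w_r)$ be $(3,3)$ or $(3,3,2)$. The initial seed has mutable variables $x_0,x_1,s_1,\dots,s_r$ and frozen variables $f_1,\dots,f_r$. Put
\[P=s_1\cdots s_r,\qquad \mu_1=f_1f_r,\qquad \mu_i=f_i\quad(i\ge2).\]
The columns of the extended exchange matrix $\widetilde B$ are the exponent vectors of
\begin{equation}\label{eq B}
\hat y_{x_0}=P\,x_1^{-2},\qquad \hat y_{x_1}=x_0^2\,P^{-1},\qquad \hat y_{s_i}=\mu_i\,x_1^{w_i}x_0^{-w_i}.
\end{equation}
For $w=(3,3,2)$, with the variables in the order listed above, this means
\[\widetilde B^{\,T}=\begin{pmatrix}
0&-2&1&1&1&0&0&0\\
2&0&-1&-1&-1&0&0&0\\
-3&3&0&0&0&1&0&1\\
-3&3&0&0&0&0&1&0\\
-2&2&0&0&0&0&0&1
\end{pmatrix}.\]
We impose the relations
\begin{equation}\label{eq Lambda}
x_0x_1=q\,x_1x_0,\qquad \mu_ix_j=q^{w_i}x_j\mu_i,\qquad \mu_is_i=q^{2w_i}s_i\mu_i,
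\end{equation}
and let all other pairs among the $x_j,s_i,\mu_i$ commute. The $\mu_i$ are a basis of the group of Laurent monomials in the $f_i$, so this defines an integer skew-symmetric matrix $\Lambda$. One checks that $\widetilde B^T\Lambda=(\operatorname{diag}(d)\mid0)$ with $d=(2,2,2w_1,\dots,2w_r)$. Thus $(\Lambda,\widetilde B)$ is a compatible pair. As in \cite{BZ}, normalized monomials satisfy $X^aX^b=t^{\Lambda(a,b)}X^{a+b}$.

Let $\Omega$ be either $k[f_1,\dots,f_r]$ or $k[f_1^{\pm1},\dots,f_r^{\pm1}]$. Everything below holds for both choices. The \emph{Laurent ring} of a seed is generated by $\Omega$, the mutable variables of the seed and their inverses. We denote by $\cala_k$ the algebra generated by $\Omega$ and all cluster variables, and by $\calu_k$ the intersection of the Laurent rings of all seeds.

\begin{thm}\label{thm 1}
Let $w=(3,3,2)$. Then $\cala_k=\calu_k$ for $k=K$ and $k=K(t)$, and $\cala_k\ne\calu_k$ for $k=K[t^{\pm1}]$ and $k=\ZZ$.
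\end{thm}

\begin{thm}\label{thm 2}
Let $w=(3,3)$. Then $\cala_k=\calu_k$ for $k=K(t)$, and $\cala_k\neq\calu_k$ for $k=K$.
\end{thm}

The proofs rest on three lemmas about a single element. Mutation at $x_1$ gives the cluster variable $x_{-1}=(qx_0^2+P)x_1^{-1}$. Define
\[L=(t^{-1}x_1+t\,x_{-1})\,x_0^{-1}.\]
For $t=1$ this is $(x_0^2+x_1^2+P)/x_0x_1$, the Laurent polynomial of the essential loop in an annulus whose two boundary segments have product $P$.

\begin{lem}\label{lem gen}
The algebra $\calu_k$ contains $L$, and it is generated by $\cala_k$ and $L$.
\end{lem}

\begin{lem}\label{lem in}
We have $L\in\cala_k$ if $k=K(t)$, and also if $k=K$ and $w=(3,3,2)$.
\end{lem}

\begin{lem}\label{lem out}
We have $L\notin\cala_k$ if $k=K[t^{\pm1}]$, if $k=\ZZ$, and if $k=K$ and $w=(3,3)$.
\end{lem}

These are proved in Sections \ref{sect gen}, \ref{sect in} and \ref{sect out}.

\begin{proof}[Proof of Theorems \ref{thm intro}, \ref{thm 1} and \ref{thm 2}]
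By Lemma \ref{lem gen}, we have $\cala_k=\calu_k$ exactly when $L\in\cala_k$. Hence Lemmas \ref{lem in} and \ref{lem out} give Theorems \ref{thm 1} and \ref{thm 2}, which contain parts (a) and (b) of Theorem \ref{thm intro}.
\end{proof}

\section{Proof of Lemma \ref{lem gen}}\label{sect gen}
We write $[a]_+=\max(a,0)$, and $u\doteq v$ if $u$ is a power of $t$ times $v$. The monomials \eqref{eq B} have degree zero for the $\ZZ^r$-grading
\[\wt(x_0)=\wt(x_1)=(1,\dots,1),\qquad \wt(s_i)=2e_i,\qquad\wt(f_i)=0.\]
So all cluster variables are homogeneous, and $\calu_k$ is graded. We call this degree the \emph{weight}.

We use three facts about classical or quantum seeds of full rank with invertible frozen variables.
\begin{enumerate}
\item[(F1)] The upper cluster algebra is the intersection of the Laurent rings of one seed and of its neighbors \cite[Corollaries 1.7 and 1.9]{BFZ}, \cite[Theorem 5.1]{BZ}.
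\item[(F2)] If two seeds differ by the exchange of $x$ for $x'$, the intersection of their Laurent rings is generated by $x$, $x'$, the remaining variables and the inverses of the remaining variables \cite[Lemma 4.1]{BFZ}, \cite[Lemma 5.5]{BZ}.
\item[(F3)] For an acyclic seed, the intersection in (F1) is generated by the frozen variables, their inverses, and the mutable variables of the seed and of its neighbors \cite[Theorem 1.18]{BFZ}, \cite[Section 7]{BZ}.
\end{enumerate}
These are proved over $\ZZ$ or $\ZZ[t^{\pm1}]$, and they pass to $k$ by flat base change.

A frozen variable divides at most one term of an exchange binomial, so the order of vanishing along $f_i$ is the same in all seeds. Thus the upper cluster algebra with noninvertible $f_i$ consists of those elements of the one with invertible $f_i$ whose initial expansion is polynomial in the $f_i$.

\subsection{Difference operators}
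Let $\lambda$ be a new variable and put $\delta=\delta(\lambda)=\lambda-\lambda^{-1}$. Let $\calo$ be obtained from the commutative ring $k[f_1^{\pm1},\dots,f_r^{\pm1},\lambda^{\pm1}]$ by inverting $\delta(q^j\lambda)$ for all $j\in\ZZ$. Let $\cald$ be the skew Laurent polynomial ring over $\calo$ in commuting variables $D,s_1,\dots,s_r$, where
\[D\lambda=q\lambda D,\qquad s_i\lambda=\lambda s_i,\qquad \mu_iD=q^{w_i}D\mu_i,\]
and the $\mu_i$ commute with the $s_j$ as in \eqref{eq Lambda}. We set $\wt(\lambda)=0$ and $\wt(D)=(1,\dots,1)$.

Let $\widehat\cald\supset\cald$ be the ring of Laurent series in $D^{-1}$. The \emph{degree} of a nonzero $u\in\widehat\cald$ is the highest power of $D$ that occurs in it, and $\tp(u)$ is its part of that degree. We have $\tp(uv)=\tp(u)\tp(v)$. Put
\[D_+=D,\qquad D_-=D^{-1}P,\qquad E=\delta^{-1}D.\]
Then $D_\pm\lambda=q^{\pm1}\lambda D_\pm$ and $\mu_iD_\pm=q^{w_i}D_\pm\mu_i$.

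Let $\Xi\subset\cald$ be the subring generated by $\Omega$, $\lambda^{\pm1}$ and the $s_i^{\pm1}$. Let $\Phi\mapsto\bar\Phi$ be its involution $\lambda\mapsto\lambda^{-1}$, and let $\Xi_0$ be the fixed subring. For $\Phi\in\Xi$ define
\[\la\Phi\ra=\delta^{-1}(\Phi D_++\bar\Phi D_-).\]
If $\Phi\neq0$, then $\tp\la\Phi\ra=\Phi E$. For $c\in\Xi_0$ we have $c\la\Phi\ra=\la c\Phi\ra$, and $\la\Phi\ra c$ is again of the form $\la\Phi'\ra$.

The following identity plays the role of the skein relations:
\begin{equation}\label{eq skein}
\la\Phi\ra\la\lambda\Psi\ra-q\la\lambda\Phi\ra\la\Psi\ra=\delta^{-1}\big(\bar\Phi D_-\Psi D_+-\Phi D_+\bar\Psi D_-\big)\ \in\ \Xi_0.
\end{equation}
To verify it, expand each product into four terms. The terms containing $D_+$ twice cancel, and so do those containing $D_-$ twice. The coefficients of $\Phi D_+\bar\Psi D_-$ and of $\bar\Phi D_-\Psi D_+$ are
\[\delta^{-1}\,\frac{q^{-1}\lambda^{-1}-q\lambda}{\delta(q\lambda)}=-\delta^{-1}
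\qquad\text{and}\qquad
\delta^{-1}\,\frac{q^{-1}\lambda-q\lambda^{-1}}{\delta(q^{-1}\lambda)}=\delta^{-1}.\]
These two products lie in $\Xi$ and are exchanged by the involution, so the result lies in $\Xi_0$.

By \eqref{eq skein}, the elements $x_n=t^n\la\lambda^n\ra$ satisfy
\[x_0x_1=q\,x_1x_0,\qquad x_0x_2=q\,x_1^2+P,\qquad x_{-1}x_1=q\,x_0^2+P.\]
The elements $x_0$ and $x_1$ satisfy \eqref{eq Lambda}. They are invertible in $\widehat\cald$, because their top terms $E$ and $t\lambda E$ are invertible. We obtain a homomorphism from the initial Laurent ring to $\widehat\cald$. It is injective, since distinct monomials have linearly independent top terms, and we regard it as an inclusion. Then $x_2$ and $x_{-1}$ are the mutations of $x_0$ and $x_1$. Since $(\lambda+\lambda^{-1})x_n=t^{-1}x_{n+1}+t\,x_{n-1}$, we get
\[L=\lambda+\lambda^{-1}.\]

The same relation, for $n=0$ and $n=1$, shows that $L$ is a Laurent polynomial in the initial seed and in its mutations at $x_0$ and $x_1$. The initial expansion of $L$ is polynomial in the $s_i$, so $L$ is also a Laurent polynomial after mutation at $s_i$. It does not involve the $f_i$. By (F1), $L\in\calu_k$.

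\begin{lem}\label{lem form}
Every $u\in\calu_k$ is a finite sum $c+\sum_{a\ge1}\la\Phi_a\ra x_0^{a-1}$ with $c\in\Xi_0$ and $\Phi_a\in\Xi$. In particular $u\in\cald$, and either $u\in\Xi_0$ or $\tp(u)=\Phi_aE^a$ for some $a\geq1$.
\end{lem}

\begin{proof}
The exchange relations at $x_0$ and $x_1$ do not involve the $f_i$. So we may apply (F3) to the coefficient in $u$ of each monomial in the $f_i$, using the rank $2$ seed in which the $s_i$ are frozen. It follows that $u$ lies in the algebra generated by $\Omega$, the $s_i^{\pm1}$ and $x_{-1},x_0,x_1,x_2$.

It therefore suffices to show that the set of sums in the statement is stable under left multiplication by $\Xi_0$ and by every $\la\Phi\ra$. The first assertion is clear. For the second, let $g$ be a monomial in the $s_i$ and $f_i$. Then \eqref{eq skein} gives
\[\la\Phi\ra\la\lambda^ng\ra\equiv q^n\la\lambda^n\Phi\ra\, g\,x_0\pmod{\Xi_0}.\]
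Hence every product $\la\Phi\ra\la\Psi\ra$ has the form $\la\Phi'\ra x_0+c$ with $c\in\Xi_0$, and the assertion follows.
\end{proof}

\subsection{Divisibility}
For $m=(a,b)\in\ZZ\times\ZZ^r$, put $\Gamma^m=D^as_1^{b_1}\cdots s_r^{b_r}$. We write elements of $\widehat\cald$ as $u=\sum_mu_m\Gamma^m$ with $u_m\in\calo$. Define
\[\eta_i^\pm=\mu_i\lambda^{\pm w_i},\qquad h_i^+(m)=b_i,\qquad h_i^-(m)=a+b_i.\]
Then
\begin{equation}\label{eq shift}
\Gamma^m\eta_i^\pm=q^{-2w_ih_i^\pm(m)}\,\eta_i^\pm\,\Gamma^m.
\end{equation}
For $h\in\ZZ$, let
\[p_i^\pm(h)=\prod_{j=1}^{[-h]_+}\big(1+q^{(2j-1)w_i}\eta_i^\pm\big),\qquad
p_m=\prod_{i=1}^rp_i^+(b_i)\,p_i^-(a+b_i).\]
Each binomial $1+t^c\eta_i^\pm$ is prime in both of the factorial rings $\Omega[\lambda^{\pm1}]$ and $\calo$, since it has degree one in $f_i$. Binomials with different labels $(i,\pm)$ are not associate.

\begin{lem}\label{lem div}
If $u\in\calu_k$, then $p_m$ divides $u_m$ for every $m$.
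\end{lem}

\begin{proof}
Fix $i$, and drop it from the notation. Let $\mathcal{C}\subset\widehat\cald$ be the set of series in which every $u_m$ is divisible by $p^+(h^+(m))$.

The set $\mathcal C$ is a subring. Indeed, let $h=h^+(m)$ and $h'=h^+(m')$. By \eqref{eq shift}, the coefficient of $p^+(h)\Gamma^m\cdot p^+(h')\Gamma^{m'}$ is the product of the factors $1+q^{(2j-1)w}\eta^+$ over $1\le j\le-h$ and over $1-h\le j\le-h-h'$. These two ranges cover $1\le j\le-h-h'$.

The ring $\mathcal C$ contains all series without negative powers of $s=s_i$. In particular it contains $x_0^{\pm1}$, $x_1^{\pm1}$, $s$, and $s_j^{\pm1}$ for $j\ne i$. The mutation of $s$ is
\[s'=s^{-1}\big(x_0^{w}+q^{-w-w^2/2}\mu\,x_1^{w}\big).\]
Since $D_-$ contains the factor $s$, the only term of $s'$ with a negative power of $s$ is
\[\tp(s')=s^{-1}(1+q^{-w}\eta^+)E^w=(1+q^w\eta^+)\,s^{-1}E^w.\]
So $s'\in\mathcal C$, and (F2) gives $\calu_k\subset\mathcal C$.

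Finally, $\cald$ has an automorphism that fixes the $f_j$ and $s_j$, and sends $\lambda$ to $\lambda^{-1}$ and $D_\pm$ to $-D_\mp$. It fixes $\Xi_0$ and every $\la\Phi\ra$, so it fixes $\calu_k$ pointwise by Lemma \ref{lem form}. It exchanges $\eta^+$ with $\eta^-$ and $h^+$ with $h^-$. Hence $p^-(h^-(m))$ divides $u_m$ as well.
\end{proof}

\subsection{Some cluster variables}
For $\ze\subset\{1,\dots,r\}$, put
\[\pi_i=(1+q^{w_i}\eta_i^+)s_i^{-1},\qquad \pi_\ze=\prod_{i\in\ze}\pi_i,\qquad s_i^*=(1+q^{w_i}\eta_i^-)\pi_i.\]
The $\pi_i$ commute with each other, with $\lambda$ and with $E$.

\begin{lem}\label{lem var}
Up to powers of $t$, the elements $s_i^*$ and $\la\lambda^n\pi_\ze\ra$, $n\in\ZZ$, are cluster variables.
\end{lem}

\begin{proof}
We say that a seed with cluster $y_0,y_1,\sigma_1,\dots,\sigma_r$ has \emph{type} $(\ze,n)$ if the following conditions hold.
\begin{itemize}
\item[-] We have $\sigma_i\doteq s_i^*$ for $i\in\ze$, and $\sigma_i=s_i$ for $i\notin\ze$.
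\item[-] We have $\tp(y_0)\doteq Z$ and $\tp(y_1)\doteq\lambda Z$, where $Z=\lambda^n\pi_\ze E$.
\item[-] Its matrix is given by \eqref{eq B} in these variables, with $\mu_i$ replaced by $\mu_i^{-1}$ for $i\in\ze$.
\end{itemize}
In such a seed, $y_0$ has degree one and all coordinates of its weight are odd. So Lemma \ref{lem form} gives $y_0\doteq\la\lambda^n\pi_\ze\ra$. It thus suffices to show that every type occurs.

The initial seed has type $(\emptyset,0)$. We write exchange relations without the powers of $t$ in front of the monomials. Mutation at $y_0$ gives $y_0y_2=y_1^2+\sigma_1\cdots\sigma_r$, so $\tp(y_2)\doteq\lambda^2Z$. The new seed, with $y_1,y_2$ in place of $y_0,y_1$, has type $(\ze,n+1)$. Similarly, mutation at $y_1$ leads to type $(\ze,n-1)$.

Now let $i\notin\ze$. Write $s,\mu,\pi,\eta^\pm$ for $s_i,\mu_i,\pi_i,\eta_i^\pm$, and put $Q=\prod_{j\ne i}\sigma_j$. If $w_i=2$, we mutate successively at $s,y_0,y_1,s'$. The exchange relations are
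\[ss'=y_0^2+\mu y_1^2,\qquad y_0z_1=s'+\mu Q,\qquad y_1z_0=s'+Q,\qquad s'\sigma=z_1^2+\mu z_0^2.\]
If $w_i=3$, we mutate successively at $s,y_0,y_1,s',v,s''$. The exchange relations are
\begin{align*}
ss'&=y_0^3+\mu y_1^3,& y_0v&=s'+\mu y_1Q,& y_1z_0&=v+Q,\\
s's''&=v^3+\mu^2Q^3,& vz_1&=s''+\mu z_0Q,& s''\sigma&=z_1^3+\mu z_0^3.
\end{align*}
In both cases, the final matrix has the columns
\[\hat y_{z_0}=\sigma Qz_1^{-2},\qquad \hat y_{z_1}=z_0^2(\sigma Q)^{-1},\qquad \hat y_\sigma=\mu^{-1}(z_1/z_0)^{w_i},\qquad \hat y_{\sigma_j}=\mu_j^{\pm1}(z_1/z_0)^{w_j},\]
where the exponent of $\mu_j$ is unchanged for $j\ne i$. This is a direct matrix mutation. On the three columns being mutated, all the $\sigma_j$ with $j\neq i$ have the same row, all the frozen variables dividing $\mu$ have the same row, and the other frozen rows vanish.

Next we compute top terms. The first relation gives
\[\tp(s')\doteq(1+t^c\eta^+)s^{-1}Z^{w_i}\]
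for some $c$, and Lemma \ref{lem div} forces $\tp(s')\doteq\pi Z^{w_i}$. In each later relation except the last, the first term on the right has larger degree than the second. For $w_i=3$ this gives $\tp(v)\doteq\pi Z^2$ and $\tp(s'')\doteq\pi^2Z^3$. In both cases it gives
\[\tp(z_0)\doteq\lambda^{-1}\pi Z,\qquad \tp(z_1)\doteq\pi Z.\]
The last relation now yields $\tp(\sigma)\doteq(1+t^{c'}\eta^-)\pi$ for some $c'$. This has degree zero, so $\sigma=\tp(\sigma)\in\Xi_0$ by Lemma \ref{lem form}. Invariance under $\lambda\mapsto\lambda^{-1}$ forces $\sigma\doteq s_i^*$. Thus the final seed has type $(\ze\cup\{i\},n-1)$, and every type occurs.
\end{proof}

\subsection{Generation}
Let $u\in\calu_k$ be nonzero and homogeneous, of degree $a$. We show by induction on $a$ that $u$ lies in the algebra generated by $\cala_k$ and $L$. By Lemma \ref{lem form} and homogeneity, we have $a\geq0$ and
\[\tp(u)=\varphi\, s_1^{b_1}\cdots s_r^{b_r}E^a\qquad\text{with }\varphi\in\Omega[\lambda^{\pm1}].\]
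Let $m=(a,b)$. By Lemma \ref{lem div}, $\varphi=\psi\,p_m$ for some $\psi\in\Omega[\lambda^{\pm1}]$.

Choose subsets $\ze_1,\dots,\ze_a$ such that each $i$ belongs to exactly $\min(a,[-b_i]_+)$ of them. By Lemma \ref{lem var}, the element
\[v=\prod_{i=1}^r s_i^{[b_i]_+}(s_i^*)^{[-a-b_i]_+}\cdot\la\pi_{\ze_1}\ra\cdots\la\pi_{\ze_a}\ra\]
lies in $\cala_k$. Its top term is $p\,s_1^{b_1}\cdots s_r^{b_r}E^a$, where $p$ is a product of $[-b_i]_+$ binomials in $\eta_i^+$ and $[-a-b_i]_+$ binomials in $\eta_i^-$, over all $i$. By Lemma \ref{lem div}, $p_m$ divides $p$. They have the same number of factors, so $p=p_m$.

If $a=0$, then $u=\psi v$ with $u,v\in\Xi_0$. Hence $\bar\psi=\psi$, that is, $\psi\in\Omega[L]$, and we are done.

If $a\ge1$, then replacing $\la\pi_{\ze_1}\ra$ by $\la\lambda^n\pi_{\ze_1}\ra$ multiplies $\tp(v)$ by $\lambda^n$. So an $\Omega$-linear combination of such elements has the same top term and the same weight as $u$. Subtracting it from $u$ gives zero or lowers the degree. \qed

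\section{Proof of Lemma \ref{lem in}}\label{sect in}
We first produce an ideal of the commutative ring $C=\Omega[L]$ that is contained in $\cala_k$. By Lemma \ref{lem var}, we have $\la\varphi\pi_\ze\ra\in\cala_k$ for all $\varphi\in\Omega[\lambda^{\pm1}]$. Apply \eqref{eq skein} with $\Phi=\varphi\pi_\ze$ and $\Psi=\pi_{\ze'}$, where $\ze'$ is the complement of $\ze$. By \eqref{eq shift},
\[\pi_\ze D_+\bar\pi_{\ze'}D_-=H_\ze,\qquad\text{where}\quad H_\ze=\prod_{i\in\ze}(1+q^{w_i}\eta_i^+)\prod_{i\notin\ze}(1+q^{-w_i}\eta_i^-).\]
Therefore
\[G_\ze(\varphi):=\frac{\varphi H_\ze-\bar\varphi\bar H_\ze}{\lambda-\lambda^{-1}}\ \in\ C\cap\cala_k.\]
Since $c\,G_\ze(\varphi)=G_\ze(c\varphi)$ for $c\in C$, these elements span an ideal $J$ of $C$, and $J\subset\cala_k$.

Let $k$ be a field. Consider a zero of $J$ over the algebraic closure of $k$, and choose $\lambda$ with $\lambda+\lambda^{-1}=L$ there. We have $H_\ze=G_\ze(\lambda)-\lambda^{-1}G_\ze(1)$, so all the $H_\ze$ vanish at this point. Hence there is an $i$ for which both $1+q^{w_i}\eta_i^+$ and $1+q^{-w_i}\eta_i^-$ vanish. The same argument applies to $\lambda^{-1}$. It follows that
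\begin{equation}\label{eq zeros}
(q\lambda)^{2w_i}=1\quad\text{and}\quad(q\lambda^{-1})^{2w_j}=1\qquad\text{for some }i,j.
\end{equation}

\subsection{The case $k=K(t)$}
Equation \eqref{eq zeros} implies $q^{24}=1$, which is false. So $J$ has no zeros, and $J=C$ by the Nullstellensatz. In particular $L\in\cala_k$.

\subsection{The case $k=K$ and $w=(3,3,2)$}
Here $q=1$, and \eqref{eq zeros} shows that $L\in\{0,\pm1,\pm2\}$ at every zero of $J$. Hence $J$ contains a power of $L(L^2-1)(L^2-4)$, and $C/J$ is a finitely generated $\Omega$-module.

Let $T_2=L^2-2$ and $T_3=L^3-3L$, so that $T_j=\lambda^j+\lambda^{-j}$. By Lemma \ref{lem var},
\[s_i\,s_i^*=1+\mu_i^2+\mu_iT_{w_i}\ \in\ \cala_K.\]
So $\cala_K$ contains the $\Omega$-algebra $C_0$ generated by $\mu_1T_3$, $\mu_2T_3$ and $\mu_3T_2$.

We claim that $C=C_0+J$, which implies $L\in\cala_K$. The $\Omega$-module $C/(C_0+J)$ is finitely generated. By Nakayama's lemma, it suffices to prove the claim after every specialization $\Omega\to\overline K$. We keep the same names for the images in $\overline K[L]$.

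Suppose first that $\mu_3\ne0$ and that $\mu_1,\mu_2$ are not both zero. Then $C_0$ contains $L^2$ and $L(L^2-3)$, so it contains the ideal generated by $L^2-3$. This polynomial is coprime to $L(L^2-1)(L^2-4)$, and the claim follows.

The remaining cases occur only when the frozen variables are not inverted. Since $\mu_1=f_1\mu_3$, at most one $\mu_i$ is then nonzero. Take $\ze=\{1,2,3\}$.
\begin{itemize}
\item[-] If all $\mu_i$ vanish, then $J$ contains $G_\ze(\lambda)=1$.
\item[-] If $\mu_3\ne0$, then $J$ contains $G_\ze(1)=\mu_3L$.
\item[-] If $\mu_i\neq0$ with $i\in\{1,2\}$, then $J$ contains $G_\ze(1)=\mu_i(L^2-1)$, and $C_0$ contains $T_3$. Hence $C_0+J$ contains $L(L^2-1)-T_3=2L$.
\end{itemize}
In each case $C_0+J$ is a subalgebra containing $L$. This proves the claim. \qed

\section{Proof of Lemma \ref{lem out}}\label{sect out}
We construct homomorphisms on $\calu_k$ that kill every cluster variable but detect $L$. For $m\in\ZZ\times\ZZ^r$, let
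\[N_m=\prod_{h_i^\pm(m)<0}(1+q^{w_i}\eta_i^\pm)\prod_{h_i^\pm(m)>0}(1+q^{-w_i}\eta_i^\pm),\]
where the products run over the labels $(i,\pm)$.

\begin{lem}\label{lem char}
Let $\xi$ be a homomorphism from $\calo$ to a commutative ring such that $\xi(N_m)=0$ for all $m\ne0$. Then $\chi(u)=\xi(u_0)$ defines a ring homomorphism on $\calu_k$. It agrees with $\xi$ on $\Omega[L]$, and it kills all homogeneous elements of nonzero weight.
\end{lem}

\begin{proof}
Only multiplicativity needs a proof. We have
\[(uv)_0=\sum_mu_m\cdot\Gamma^mv_{-m}\Gamma^{-m}.\]
Let $h=h_i^\pm(m)$. If $h<0$, then $1+q^{w_i}\eta_i^\pm$ divides $u_m$ by Lemma \ref{lem div}. If $h>0$, then $1+q^{(2h-1)w_i}\eta_i^\pm$ divides $v_{-m}$, and so $1+q^{-w_i}\eta_i^\pm$ divides $\Gamma^mv_{-m}\Gamma^{-m}$ by \eqref{eq shift}. Thus $N_m$ divides the term indexed by $m$, and $\xi$ kills all terms with $m\ne0$.
\end{proof}

\subsection{The case $k=K[t^{\pm1}]$}
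Let $\zeta\in\overline K$ be a primitive $12$th root of unity. Define two $K$-algebra homomorphisms $\xi_\pm\colon\calo\to\overline K$ as follows. Both send $t$ to the same square root of $\zeta^3$, and
\[\lambda\mapsto\pm\zeta,\qquad\mu_1\mapsto1,\qquad\mu_2\mapsto-1,\qquad\mu_3\mapsto\zeta^{-2}\ \ (\text{if }r=3).\]
Then $q=\zeta^3$ and $q^2=-1$. The maps are well defined, because $(q^j\lambda)^2=\pm\zeta^2\ne1$.

We check the hypothesis of Lemma \ref{lem char}. At this value of $q$, we have $1+q^3\eta=0$ for $\eta=-q$, and $1+q^{-3}\eta=0$ for $\eta=q$. Under $\xi_+$,
\[\eta_1^+=q,\qquad\eta_1^-=-q,\qquad\eta_2^+=-q,\qquad\eta_2^-=q.\]
So $\xi_+(N_m)\ne0$ requires
\[b_1\le0\le a+b_1\qquad\text{and}\qquad a+b_2\le0\le b_2.\]
These inequalities force $a=b_1=b_2=0$. Under $\xi_-$ the indices $1$ and $2$ are interchanged, and the conclusion is the same. If $r=3$, then $\eta_3^+=1$ under both maps, so $1+q^{\pm2}\eta_3^+=0$. This forces $b_3=0$.

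We obtain two homomorphisms $\chi_\pm\colon\calu_k\to\overline K$. They agree on $\Omega$, and
\[\chi_\pm(L)=\pm(\zeta+\zeta^{-1})\neq0.\]

\begin{lem}\label{lem weight}
No mutable cluster variable has weight zero.
\end{lem}

\begin{proof}
The recursion for the weights does not depend on $k$, so we may take $k=K[t^{\pm1}]$. Consider a seed with mutable variables $X_1,\dots,X_{r+2}$ and principal part $B$. The $r$ coordinates of the weight give $r$ vectors in the left kernel of $B$. They are linearly independent, because this holds in the initial seed and each mutation applies the same invertible linear map to all of them. Since $B$ is nonzero and skew-symmetrizable, it has rank $2$, and these vectors span its left kernel.

Suppose that $\wt(X_l)=0$. Then row $l$ of $B$ is not a linear combination of the other rows, so those span a line. The principal submatrix obtained by deleting the index $l$ has even rank, and therefore it is zero.

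At least $r\geq2$ of the $X_j$ have nonzero weight, and at most one index has $d_j=4$. Choose $j$ with $\wt(X_j)\ne0$ and $d_j\in\{2,6\}$. The exchange relations at $j$ have the form
\[X_jX_j'=t^\alpha M_++t^\beta M_-,\qquad X_j'X_j=t^{-\alpha}M_++t^{-\beta}M_-,\qquad\alpha-\beta=\pm d_j,\]
with normalized monomials $M_\pm$. The only mutable variable that can occur in them is $X_l$, so one of $M_\pm$ is a monomial in the frozen variables.

Now apply $\chi_+$. The left sides vanish. The determinant $\pm(t^{d_j}-t^{-d_j})$ does not vanish, because $q^{d_j}=-1$. Hence $\chi_+(M_+)=\chi_+(M_-)=0$. This is impossible, since $\chi_+(f_i)\ne0$ for all $i$.
\end{proof}

By Lemmas \ref{lem char} and \ref{lem weight}, both $\chi_+$ and $\chi_-$ kill every mutable cluster variable. So they agree on $\cala_k$. Since they differ on $L$, we have $L\notin\cala_k$.

\subsection{The case $k=K$ and $w=(3,3)$}
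Let $\omega\in\overline K$ be a primitive cube root of unity. Define
\[\xi\colon\calo\to\overline K[\lambda]/(\lambda-\omega)^2,\qquad\lambda\mapsto\lambda,\qquad\mu_1,\mu_2\mapsto-1.\]
The element $\delta$ becomes a unit, and each of the four binomials $1+\eta_i^\pm$ becomes a multiple of $\lambda-\omega$.

Let $m\ne0$. If $a\ne0$, then for each $i$ one of the numbers $h_i^\pm(m)$ is nonzero. If $a=0$, then for some $i$ both are nonzero. In either case $N_m$ has at least two factors, so $\xi(N_m)=0$.

By Lemmas \ref{lem char} and \ref{lem weight}, the resulting homomorphism $\chi$ maps $\cala_K$ into the constants $\overline K$. On the other hand,
\[\chi(L)=-1+(1-\omega)(\lambda-\omega)\]
is not a constant. Hence $L\notin\cala_K$.

\subsection{The case $k=\ZZ$}
We repeat the previous construction with the field $\mathbb{F}_4$ in place of $\overline K$. If $r=3$, we also send $\mu_3$ to $\omega$. The argument above shows that $\xi(N_m)=0$ unless $a=b_1=b_2=0$. If $b_3\neq0$, then $N_m$ contains the factor $1+\eta_3^+$. In characteristic $2$, this factor is sent to
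\[1+\omega\lambda^2=\omega(\lambda-\omega)^2=0.\]
So Lemma \ref{lem char} applies. As before, $\chi$ maps $\cala_\ZZ$ into the constants, while $\chi(L)$ is not a constant. Hence $L\notin\cala_\ZZ$. \qed

\begin{thebibliography}{BMS}

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, \emph{Duke Math. J.} 126 (2005), 1--52.

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, Quantum cluster algebras, \emph{Adv. Math.} 195 (2005), 405--455.

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg and H. Nakajima, Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian, \emph{Adv. Theor. Math. Phys.} 23 (2019).

\bibitem[BMS]{BMS} E. Bucher, J. Machacek and M. Shapiro, Upper cluster algebras and choice of ground ring, arXiv:1802.04835.

\bibitem[CLS]{CLS} I. Canakci, K. Lee and R. Schiffler, On cluster algebras from unpunctured surfaces with one marked point, arXiv:1407.5060.

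\bibitem[DFK]{DFK} P. Di Francesco and R. Kedem, Difference equations for graded characters from quantum cluster algebra, \emph{Transform. Groups} 23 (2018).

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, \emph{J. Amer. Math. Soc.} 15 (2002), 497--529.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, Quantum cluster algebras and their specializations, arXiv:1807.09826.

\bibitem[GY]{GY} K. Goodearl and M. Yakimov, Quantum cluster algebra structures on quantum nilpotent algebras, \emph{Mem. Amer. Math. Soc.} 247 (2017), no. 1169.

\bibitem[KG]{KG} D. Kaufman and Z. Greenberg, Cluster modular groups of affine and doubly extended cluster algebras, preprint, 2021.

\bibitem[MW]{MW} H.-B. Moon and H. Wong, Consequences of the compatibility of skein algebra and cluster algebra on surfaces, arXiv:2201.08833.

\bibitem[Mu]{Mu} G. Muller, Skein algebras and cluster algebras of marked surfaces, arXiv:1204.0020.

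\bibitem[OQY]{OQY} H. Oya, F. Qin and M. Yakimov, Integral cluster structures on quantized coordinate rings, preprint, 2025.

\bibitem[SS]{SS} G. Schrader and A. Shapiro, $K$-theoretic Coulomb branches of quiver gauge theories and cluster varieties, preprint, 2019.

\end{thebibliography}

\end{document}
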